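\documentclass[pra,aps,onecolumn,nofootinbib,notitlepage,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Mo}{M_{\mathrm{out}}}
\newcommand{\Ms}{M_{\mathrm{sen}}}
\newcommand{\pall}{p_{\mathrm{all}}}

\begin{document}

\title{Impact of Graph Structures on the Depth of Exact QAOA for MaxCut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum approximate optimization algorithm (QAOA) converges to a maximum cut as its depth grows, but the depth it needs is known only for special graphs. An exhaustive study of small graphs tied its success to symmetry and odd cycles, and suggested that depth $\lfloor n/2\rfloor$ is enough for distance regular graphs on $n$ vertices. We prove that for almost all graphs, depth $O(n/\log n)$ is enough to measure a maximum cut with probability exactly one. At this depth QAOA can prepare any prescribed cut, and no graph has that property at a smaller order of depth. For a random bipartite graph, depth $O(\log^8 n)$ is enough to find the maximum cut. The structure responsible is a sequence of iterated degree parities, which lets the two global QAOA operators act on a single vertex at polylogarithmic cost. The results are asymptotic and concern best-case angles.
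\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Variational quantum algorithms trade circuit depth against the quality of the solution they return. The best known example in combinatorial optimization is the quantum approximate optimization algorithm (QAOA) of Farhi, Goldstone, and Gutmann \cite{fgg}. Its standard test is MaxCut, which asks for a set of vertices of a simple graph $G=(V,E)$ with as many edges as possible leaving it. A basic question is how the structure of $G$ determines the depth $p$ at which QAOA returns an optimal cut.

Herrman, Treffert, Ostrowski, Lotshaw, Humble, and Siopsis \cite{source} studied this numerically, with optimized angles and $p\le3$, on the connected graphs with $n\le 8$ vertices. They found that symmetry and odd cycles are among the best predictors of performance, and that bipartite, Eulerian, and distance regular graphs tend to give an optimal cut with higher probability. They also conjectured that this probability is high for distance regular graphs once $p\ge\lfloor n/2\rfloor$.

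For cycles, depth $\lfloor n/2\rfloor$ is now known to be necessary and sufficient for an exact solution \cite{marwaha,rabinovich}. Much less is known for general graphs. QAOA converges as $p\to\infty$ \cite{fgg,binkowski}, with a rate bounded in terms of an adiabatic spectral gap \cite{biswas}. On the Sherrington--Kirkpatrick model it approaches the optimal energy per spin, with no quantitative bound on the depth \cite{sk}. The closest results to ours use Lie algebras. Kazi et al.\ \cite{kazi} showed that multi-angle QAOA \cite{ma} reaches a maximum cut at some finite depth on every connected graph that is neither bipartite nor a cycle. Mao, Yuan, Allcock, and Zhang \cite{mao} showed that for almost all graphs, standard and multi-angle QAOA generate the same Lie algebra, of dimension $\Theta(4^n)$. Together these give a finite exact depth for almost all graphs, but they do not bound it. To our knowledge, no polynomial bound was known. Universality results for alternating or global controls \cite{lloyd,morales,werner} do not supply one, because they choose the Hamiltonian, whereas here the graph is given.

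We prove that depth $O(n/\log n)$ is enough for almost all graphs. Thus, for large $n$, the depth proposed in \cite{source} for highly structured graphs is more than a typical graph needs, although a typical graph has no symmetry and is neither bipartite nor Eulerian. Table~\ref{tab:summary} lists our results. As in \cite{source}, they describe best-case angles. The angles in the main theorem are built from the cut to be prepared, so it is not an efficient algorithm for MaxCut.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Graphs & Result & Statement\\ \hline
Connected, distinct $\ell$-bit parity labels & any cut, exactly, at $p=O(n\ell^5)$ & Theorem~\ref{thm:sep}\\ \hline
Almost all graphs & any cut, exactly, at $p=O(n/\log n)$ & Theorem~\ref{thm:main}\\ \hline
Every graph & most cuts need $p=\Omega(n/\log n)$ & Proposition~\ref{prop:lower}\\ \hline
Random bipartite & maximum cut, exactly, at $p=O(\log^8n)$ & Theorem~\ref{thm:bip}\\ \hline
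\end{tabular}
\caption{Depth bounds for standard QAOA on unweighted graphs with $n$ vertices.}
\label{tab:summary}
\end{table}

Several ingredients come from earlier work. Splitting the vertices repeatedly by degree parity is the idea behind \cite{mao}, and parity arguments with one vertex held fixed appear in \cite{reductions}. To turn such splittings into short exact circuits, we use spin echoes \cite{leung}, propagation of Pauli operators by global Clifford pulses \cite{raussendorf}, and balanced commutators in the manner of Barrington \cite{barrington}. The sublinear bound also uses the Walsh expansion of a family of rotations \cite{mottonen} and phase estimation \cite{cleve} parallelized by fan-out \cite{hoyer}.

Sec.~\ref{structures} treats the graph properties one at a time, and Sec.~\ref{conclusion} gives limitations and open problems. Terminology is collected in Appendix~\ref{definitions}, and the probability estimates are in Appendix~\ref{random}.

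\section{Graph Structures}\label{structures}

Let $C=\sum_{uv\in E}(1-Z_uZ_v)/2$ and $B=\sum_{v\in V}X_v$. The QAOA state at depth $p$ is
\[
e^{-i\beta_pB}e^{-i\gamma_pC}\cdots e^{-i\beta_1B}e^{-i\gamma_1C}\ket{+}^{\otimes n}.
\]
We identify subsets of $V$ with vectors in $\F^V$. The \emph{cut state} of $x\subseteq V$ is $(\ket{x}+\ket{V\setminus x})/\sqrt2$. We measure performance by:
\begin{itemize}
\itemsep0em
\item $P(C_{max})$: the probability that the measured cut is maximum;
\item $p^*(G)$: the least depth at which some angles give $P(C_{max})=1$;
\item $\pall(G)$: the least depth at which every cut state is a QAOA state.
\end{itemize}
Clearly $p^*\le\pall$. For $p\ge p^*$, any angles that maximize $\langle C\rangle$ give $P(C_{max})=1$ and approximation ratio one.

Logarithms are in base two, and states and unitaries are compared up to a global phase. We write $\delta S$ for the edges leaving a vertex set $S$, and $\partial F$ for the vertices of odd degree in an edge set $F$. Define
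\[
R_S(\theta)=\exp\Big(-i\theta\sum_{v\in S}X_v\Big),\qquad
D_F(\theta)=\exp\Big(-i\theta\sum_{uv\in F}Z_uZ_v\Big).
\]
Then $R_S(\pi/2)=X^S$ and $D_F(\pi/2)=Z^{\partial F}$, where $X^S=\prod_{v\in S}X_v$ and similarly for $Z$. The \emph{$Z$-part} of the Pauli operator $X^xZ^z$ is $z$.

A \emph{word} is a product of factors $R_V(\theta)$ and $D_E(\theta)$, and its \emph{length} is the number of factors. Its inverse is a word of the same length. Since $e^{-i\gamma C}=D_E(-\gamma/2)$ and angles may be zero, a word of length at most $p$ is a depth $p$ QAOA circuit. The \emph{cost} $c(S)$ is the least number such that $R_S(\theta)$ is a word of at most that length for every $\theta$. The cost $c(F)$ is defined in the same way from $D_F$. Thus $c(V),c(E)\le1$.

We use two observations throughout. First, every word commutes with $X^V$, and for any vertex $r$,
\begin{equation}\label{eq:gauge}
\ket{+}^{\otimes n}=\tfrac1{\sqrt2}(1+X^V)\ket{\psi_r},\qquad \ket{\psi_r}=\ket0_r\ket{+}^{\otimes(n-1)}.
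\end{equation}
So a word that maps $\ket{\psi_r}$ to $\ket x$ prepares the cut state of $x$. By taking complements we may assume $r\notin x$. Second, for a bit $s$,
\begin{equation}\label{eq:read}
R_v(\pi/4)\,\tfrac1{\sqrt2}\big(\ket0+i(-1)^s\ket1\big)=\ket s .
\end{equation}
Hence if $u$ is in a computational basis state and its neighbor $v$ is in $\ket+$, then $R_v(\pi/4)D_{uv}(\pm\pi/4)$ gives $v$ the same bit as $u$ (upper sign) or the opposite bit (lower sign).

\subsection{Degree parity}

Let $a_0=\partial E$ be the set of vertices of odd degree, and let
\[
a_{j+1}=\partial\delta a_j=La_j ,
\]
where $L$ is the Laplacian of $G$ modulo two. Thus $a_{j+1}$ consists of the vertices that meet an odd number of edges of the cut $a_j$. The \emph{label} of $v$ is $(a_0(v),\dots,a_{\ell-1}(v))$, and $G$ is \emph{$\ell$-separated} if its vertices have distinct labels. A \emph{cell} is a set $\{v: a_i(v)=s_i\text{ for all }i\in I\}$, where $I\subseteq\{0,\dots,\ell-1\}$ is an interval and the $s_i$ are bits. We show that cells have small cost in every graph.

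\begin{lemma}\label{lem:echo}
Let $S\subseteq V$ and $F\subseteq E$.
\begin{enumerate}
\itemsep0em
\item[(a)] If a Pauli operator $P$ with $Z$-part $z$ is a word of length $b$, then $S\cap z$ and $S\setminus z$ have cost at most $2c(S)+2b$.
\item[(b)] $c(F\cap\delta S)\le2c(F)+2c(S)$.
\item[(c)] Some Pauli operator with $Z$-part $\partial(F\cap\delta S)$ is a word of length at most $2c(F)+c(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $P$ negates $X_v$ exactly when $v\in z$. Conjugation by $X^S$ negates $Z_uZ_v$ exactly when $uv\in\delta S$. Therefore
\begin{align}
R_S(\theta/2)\,P\,R_S(-\theta/2)\,P^{-1}&=R_{S\cap z}(\theta),\label{eq:echoR}\\
D_F(\theta/2)\,X^S\,D_F(-\theta/2)\,X^S&=D_{F\cap\delta S}(\theta).\label{eq:echoD}
\end{align}
Changing $-\theta/2$ to $\theta/2$ in \eqref{eq:echoR} gives $R_{S\setminus z}(\theta)$. Taking $\theta=\pi/2$ in \eqref{eq:echoD} gives
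\begin{equation}\label{eq:clifford}
D_F(\pi/4)X^SD_F(-\pi/4)=X^SZ^{\partial(F\cap\delta S)},
\end{equation}
which proves (c).
\end{proof}

Costs are also subadditive under disjoint unions and under removal of a subset. If $S$ and $S'$ are disjoint, then $E(S,S')=\delta S\cap\delta S'$, so this edge set has cost $O(1+c(S)+c(S'))$.

Applying part (a) repeatedly doubles the cost at each step. The next lemma avoids this exponential growth.

\begin{lemma}\label{lem:and}
Suppose $T\subseteq\partial F$ and no edge of $F$ has both ends in $T$. If $F$ and the sets $S_1,\dots,S_t\subseteq T$ have cost at most $b$, then $c(S_1\cap\dots\cap S_t)\le10t^2b$.
\end{lemma}

\begin{proof}
Let $S,S'\subseteq T$. All edges of $F$ at a vertex of $S$ lie in $\delta S$, and their number is odd. No edge of $F$ at a vertex of $T\setminus S$ lies in $\delta S$. Hence $\partial(F\cap\delta S)\cap T=S$, and Lemma~\ref{lem:echo}(c) and (a) give
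\[
c(S\cap S')\le2c(S)+2c(S')+4c(F).
\]
Take the intersections along a binary tree of height $h=\lceil\log t\rceil$. The recursion $b_0=b$, $b_{j+1}=4b_j+4b$ gives $b_h\le\frac73 4^hb\le10t^2b$.
\end{proof}

\begin{lemma}\label{lem:pauli}
For each $j\ge0$, some Pauli operator $P_j$ with $Z$-part $a_j$ is a word of length at most $2(j+1)^2$.
\end{lemma}

\begin{proof}
Let $U=D_E(\pi/4)R_V(\pi/4)$. By \eqref{eq:clifford}, conjugation by $U$ sends $X^xZ^z$ to $X^{x+z}Z^{z+L(x+z)}$. The word $U^iD_E(\pi/2)U^{-i}$ has length $4i+1$. By induction it equals $X^{f_i(L)a_0}Z^{q_i(L)a_0}$, where $f_i,q_i$ are polynomials over $\F$ with $\deg f_i<\deg q_i=i$. The monomial of degree $j$ is a sum of some of $q_0,\dots,q_j$. The product of the corresponding words has $Z$-part $L^ja_0$ and length at most $\sum_{i\le j}(4i+1)\le2(j+1)^2$.
\end{proof}

\begin{lemma}\label{lem:cell}
Every cell has cost $O(\ell^5)$.
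\end{lemma}

\begin{proof}
Let $i_0=\min I$. Suppose first that $s_j=1$ for some $j\in I$ with $j>i_0$. Put $F=\delta a_{j-1}$ and $T=\{v:a_{j-1}(v)=s_{j-1},\ a_j(v)=1\}$. Then $T\subseteq a_j=\partial F$, and $T$ lies on one side of the cut $a_{j-1}$, so it contains no edge of $F$. By Lemmas~\ref{lem:echo} and~\ref{lem:pauli}, $F$ and the sets $\{v\in T:a_i(v)=s_i\}$ have cost $O(\ell^2)$. The cell is the intersection of these sets, so it has cost $O(\ell^4)$ by Lemma~\ref{lem:and}.

Otherwise start from $\{v:a_{i_0}(v)=s_{i_0}\}$, which has cost $O(\ell^2)$. For each $j\in I$ with $j>i_0$, remove the vertices whose first nonzero label bit after position $i_0$ is at position $j$. This removes fewer than $\ell$ disjoint cells of the first kind and leaves the required cell.
\end{proof}

\begin{theorem}\label{thm:sep}
If $G$ is $\ell$-separated, then each vertex and each edge has cost $O(\ell^5)$. If $G$ is also connected, then $\pall(G)=O(n\ell^5)$.
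\end{theorem}

\begin{proof}
Each vertex is a cell, and an edge $uv$ is the set $E(u,v)$. For the second claim, start from $\ket{\psi_r}$ and go through a spanning tree rooted at $r$. Give each vertex its bit from its parent as described after \eqref{eq:read}.
\end{proof}

Thus standard QAOA reproduces each gate of multi-angle QAOA exactly, in $O(\ell^5)$ layers. Every $a_j$ lies in the span of $a_0,\dots,a_{n-1}$, so a graph that is $\ell$-separated for some $\ell$ is $n$-separated. The hypothesis can therefore be tested in polynomial time.

\subsection{Number of orbits}

Labels are constant on orbits, so a separated graph has $n$ orbits. This is the unfavorable extreme in the data of \cite{source}. It is also the typical case, and it is where our main result applies.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ such that all but an $O(1/n)$ fraction of the graphs on a fixed set of $n$ vertices satisfy
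\[
p^*(G)\le\pall(G)\le\kappa\,n/\log n .
\]
\end{theorem}

An isomorphism class contains at most $n!$ graphs, and there are $(1+o(1))2^{\binom n2}/n!$ classes, almost all of them connected \cite{harary}. So the bound also holds for almost all connected non-isomorphic graphs, the population studied in \cite{source}. A standard rounding argument, also used in \cite{herman}, shows that the bound on $\pall$ has the best possible order.

\begin{proposition}\label{prop:lower}
Let $G$ be any graph and $p\ge1$. At most $(100pn^2)^{2p}$ of the $2^{n-1}$ cuts can be measured with probability at least $2/3$ at depth $p$, even if the angles depend on the cut. If half of the cuts can be, then $p\ge(n-2)/(6\log n+14)$.
\end{proposition}

\begin{proof}
The spectra of $B$ and $C$ are integral, so angles matter modulo $2\pi$. Round each angle to the nearest of $100pn^2$ equally spaced values. Since $\|B\|+\|C\|\le n^2$, the state moves by at most $\pi/100$, and any probability moves by at most $\pi/50<1/6$. Each of the $(100pn^2)^{2p}$ rounded circuits gives probability above $1/2$ to at most one cut. For the last claim we may assume $p\le n$, and then $n-2\le2p\log(100n^3)\le p(6\log n+14)$.
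\end{proof}

To meet this bound, an average layer must deliver $\Omega(\log n)$ bits of the cut. We reserve a small set of vertices as a workspace. It receives many angles, decodes them into bits in parallel, writes the bits to a block of other vertices, and is then reused. The first step is to deliver each angle at constant cost.

\begin{lemma}\label{lem:walsh}
Let $g(v)=(a_0(v),\dots,a_{\tau-1}(v))$. For every function $\theta:\F^\tau\to\mathbb R$, the operator $\Phi(\theta)=\prod_{v\in V}e^{-i\theta(g(v))X_v}$ is a word of length at most $25\cdot2^\tau$.
\end{lemma}

\begin{proof}
For $\tau=0$ the length is one. For $\tau\ge1$, write $\theta(g',s)=\theta_+(g')+(-1)^s\theta_-(g')$, where $s$ is the last bit. Then $\Phi(\theta)=\Phi(\theta_+)P_{\tau-1}\Phi(\theta_-)P_{\tau-1}^{-1}$. By Lemma~\ref{lem:pauli} the lengths satisfy $f(\tau)\le2f(\tau-1)+4\tau^2$. Hence $f(\tau)\le2^\tau(1+4\sum_{j\ge1}j^22^{-j})=25\cdot2^\tau$.
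\end{proof}

For the rest of this subsection $n$ is large, and
\[
\ell=\lceil3\log n\rceil,\quad b=\ell^5,\quad\lambda=\lfloor\log n\rfloor,\quad k=\lfloor\lambda/10\rfloor,\quad K=2^k,\quad\tau=2k .
\]
Thus $K=\Theta(n^{1/10})$ and $b=o(K)$. Fix a vertex $r$ and define the following sets.
\begin{itemize}
\item The \emph{workspace} $W$ consists of the neighbors of $r$ whose label bits are zero in the positions $[2k,\lambda-6k)$. The next $2k$ bits divide it into sets $W_0,\dots,W_{K^2-1}$. Let $H$ be the part of $W_0$ on which the following $k$ bits are zero.
\item The \emph{memory} $M\subseteq H$ is an array with $K^2$ rows and $m=K+k-1$ columns $M_1,\dots,M_m$. Row $g\in\F^{2k}$ consists of the first $m$ vertices $v\in H$ with $g(v)=g$. The first $k$ columns form the \emph{outputs} $\Mo$, and the other $K-1$ form the \emph{sensors} $\Ms$.
\item Choose $t$ with $kK^2/8<n2^{-t}\le kK^2/4$. The \emph{blocks} are the cells on the positions $[0,t)$, with $W\cup\{r\}$ removed. There are $2^t<8n/(kK^2)$ of them.
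\end{itemize}
Let $A[S,S']$ be the submatrix of the adjacency matrix over $\F$ with rows $S$ and columns $S'$. The next lemma is proved in Appendix~\ref{random}.

\begin{lemma}\label{lem:layout}
A uniformly random graph has the following properties with probability $1-O(1/n)$.
\begin{enumerate}
\itemsep0em
\item[(G1)] $G$ is $\ell$-separated, $|W|=O(K^8)$, and $H$ has enough vertices to fill every row of $M$.
\item[(G2)] $A[H,W_i]$ has rank $|H|$ for every $i\ge1$.
\item[(G3)] $A[T,\Mo]$ has rank $|T|$ for every block $T$.
\item[(G4)] For all $i\ne j$ there is $J\subseteq H\setminus M$ such that $A[M_i,J]\,A[J,M_j]$ is the identity matrix.
\end{enumerate}
\end{lemma}

Assume these properties from now on. The sets $W$, $W_i$, $H$ and the blocks all have cost $O(b)$. Indeed, $D_{\delta r}(\pi/2)$ has $Z$-part $N(r)$ and $D_{E(r,W)}(\pi/2)$ has $Z$-part $W$, in each case possibly together with $r$. Apply Lemma~\ref{lem:echo}(a) to the relevant cell, and remove $r$ if necessary.

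When $r$ is in $\ket0$ and $S\subseteq N(r)$, the operator $D_{E(r,S)}(\theta)$ applies $e^{-i\theta Z}$ to each vertex of $S$. Together with $R_S$ and Euler angles, this applies any chosen one-qubit gate to all of $S$.

An arbitrary subset of $H$ need not have small cost. However, we can store a description of it in one of the sets $W_i$ and then use it cheaply many times. A \emph{basic operation} is either one one-qubit gate applied to every vertex of a set $S\subseteq H$, or an operator $D_{E(S,S')}(\theta)$ with $S,S'\subseteq H$ disjoint.

\begin{lemma}\label{lem:store}
Let $S_1,\dots,S_q\subseteq H$ with $q<K^2$. There are $y_i\subseteq W_i$ with the following property. Let $\mathcal K$ be the subspace in which $r$ is in $\ket0$ and $W_i$ is in $\ket{y_i}$ for $1\le i\le q$. Then each basic operation on the sets $S_i$ agrees on $\mathcal K$ with a word of length $O(b)$.
\end{lemma}

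\begin{proof}
Fix $i$, and put $d(v)=|N(v)\cap W_i|$ for $v\in H$. The set $H'=H\cap\partial E(W_i,H)$ on which $d$ is odd has cost $O(b)$ by Lemma~\ref{lem:echo}. So $D_{E(W_i,H)}(\pi/4)D_{E(r,H')}(\pi/4)$ is a word of length $O(b)$. On $\mathcal K$ it acts as
\[
\prod_{v\in H}\exp\Big(-\frac{i\pi}4\big(2\lceil d(v)/2\rceil-2|N(v)\cap y_i|\big)Z_v\Big)
=\prod_{v\in H}Z_v^{\lceil d(v)/2\rceil+|N(v)\cap y_i|}.
\]
By (G2) we can choose $y_i$ so that this is $Z^{S_i}$. Then \eqref{eq:echoR} with $S=H$ gives $R_{S_i}(\theta)$, and in particular $X^{S_i}$. Next, \eqref{eq:echoD} gives $D_{E(r,S_i)}(\theta)$ from $D_{\delta r}$, and two uses of it give $D_{E(S_i,S_j)}(\theta)$ from $D_E$. Every operator composed in these identities preserves $\mathcal K$, so they hold on $\mathcal K$.
\end{proof}

We say that $S_1,\dots,S_q$ are \emph{stored}. Basic operations preserve $\mathcal K$, so their words can be composed and inverted. The rows of $M$ are joined to one another by many edges, but basic operations can still treat them as separate registers.

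\begin{lemma}\label{lem:parallel}
A circuit of $s$ one-qubit and controlled-$Z$ gates on $m$ qubits can be applied to all rows of $M$ at once, acting trivially elsewhere, by $O(s)$ basic operations.
\end{lemma}

\begin{proof}
A one-qubit gate on a column is basic. For disjoint $S,S'\subseteq H$, let $\mathrm{CZ}(S,S')$ be the product of the controlled-$Z$ gates on the edges of $E(S,S')$. If $d(v)$ is the degree of $v$ in this edge set, then
\[
\mathrm{CZ}(S,S')=D_{E(S,S')}(-\pi/4)\prod_{v\in S\cup S'}e^{-i\pi d(v)Z_v/4}.
\]
Only $d(v)$ modulo four matters, so this takes at most four basic operations.

For columns $M_i$ and $M_j$, take $J$ from (G4). Let $P=\mathrm{CZ}(M_i,J)$, and let $Q$ be $\mathrm{CZ}(M_j,J)$ conjugated by Hadamard gates on $J$. If the two columns are in basis states $\ket y$ and $\ket{y'}$, then $P$ and $Q$ act on $J$ as $Z^{A[J,M_i]y}$ and $X^{A[J,M_j]y'}$. Whatever the state of $J$, the product $PQPQ$ therefore acts as the sign
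\[
(-1)^{y^{\mathsf T}A[M_i,J]A[J,M_j]y'}=(-1)^{y\cdot y'}.
\]
This is a controlled-$Z$ gate between positions $i$ and $j$ of every row.
\end{proof}

The next lemma writes $kK^2$ arbitrary bits in only $O(K^2)$ layers.

\begin{lemma}\label{lem:load}
There is a list of $O(K)$ subsets of $H$, including $\Mo$, such that the following holds once they are stored. For every $y\subseteq\Mo$, some unitary $\Lambda_y$ on $M$ maps $\ket0_M$ to $\ket y_{\Mo}\ket0_{\Ms}$ and agrees on $\mathcal K$ with a word of length $O(K^2)$.
\end{lemma}

\begin{proof}
Consider one row, starting from $\ket0$. Apply Hadamard gates to its outputs. For $0\le j<k$, copy output bit $j$ to $2^j$ of the sensors with controlled-NOT gates, using each sensor once. Then apply Hadamard gates to the sensors. The result is
\[
K^{-1/2}\sum_{u=0}^{K-1}\ket u\ket{s_u},
\]
where $\ket{s_u}$ has $u$ factors $\ket-$ and $K-1-u$ factors $\ket+$. Let $w\in\{0,\dots,K-1\}$ have the desired output bits as its binary digits. Apply $e^{-i\pi wX/K}$ to every sensor. Up to a global phase, this multiplies term $u$ by $e^{2\pi iwu/K}$. Undo the sensor Hadamard gates and the copying, and apply the inverse quantum Fourier transform to the outputs. The row is now exactly in $\ket w\ket0$.

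Apart from the rotation involving $w$, this circuit has $O(K+k^2)=O(K)$ gates, and it is the same for every row and every $y$. Store the $O(K)$ sets that Lemma~\ref{lem:parallel} requires, together with $\Mo$ and $\Ms$. This part then has length $O(Kb)=O(K^2)$.

It remains to rotate the sensors of row $g$ by $\theta(g)=\pi w_g/K$. The operator $\Phi(\theta)$ of Lemma~\ref{lem:walsh} has these angles and length $O(K^2)$, but it acts on all of $V$. Identity \eqref{eq:echoR} remains valid when the angle depends on the vertex. Use it first with $P=D_{E(r,H)}(\pi/2)$, whose $Z$-part is $H$ or $H\cup\{r\}$, and in the latter case undo the rotation of $r$. This restricts $\Phi$ to $H$, so the result preserves $\mathcal K$. Use \eqref{eq:echoR} again, now on $\mathcal K$ with $P=Z^{\Ms}$, to restrict it to $\Ms$. In all we use $\Phi$ four times, plus words of length $O(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
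Assume (G1)--(G4), and let $x\subseteq V\setminus\{r\}$. By \eqref{eq:gauge} it is enough to map $\ket{\psi_r}$ to $\ket x$.

\emph{Preparing the workspace.} Apply a one-qubit gate to each vertex of $W$ in turn, so that the sets of Lemma~\ref{lem:load} are stored and the rest of $W$ is in $\ket0$. Since $W\subseteq N(r)$, this has length $O(K^8b)$. The state now lies in $\mathcal K$.

\emph{Writing a block.} Let $T$ be a block. By \eqref{eq:echoD}, the operator $D_{E(\Mo,T)}(\theta)$ agrees on $\mathcal K$ with a word of length $O(b)$. For $y\subseteq\Mo$, apply in order
\[
\Lambda_y,\qquad D_{E(\Mo,T)}(-\theta/2),\qquad\Lambda_y^{-1},\qquad D_{E(\Mo,T)}(\theta/2).
\]
Put $d(v)=|N(v)\cap\Mo|$ and $n_v=|N(v)\cap y|$. The second step acts on $v\in T$ as $e^{i\theta(d(v)-2n_v)Z_v/2}$, and the fourth as $e^{-i\theta d(v)Z_v/2}$. The workspace returns to its previous state, and the net effect is
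\begin{equation}\label{eq:write}
\prod_{v\in T}e^{-i\theta n_vZ_v}.
\end{equation}
By (G3), the parities of the numbers $n_v$ can be prescribed freely through $y$.

Use \eqref{eq:write} first with $\theta=\pi/4$ and every $n_v$ odd. Each $v\in T$ goes from $\ket+$ to $(\ket0+i^{n_v}\ket1)/\sqrt2$, where $i^{n_v}=\pm i$. Use it again with $\theta=\pi/2$, which applies $Z$ to any chosen subset of $T$, to reach $(\ket0+i(-1)^{x(v)}\ket1)/\sqrt2$. By \eqref{eq:read}, $R_T(\pi/4)$ then puts each $v\in T$ in $\ket{x(v)}$. The length for one block is $O(K^2)$, and no other block is affected.

\emph{Writing the workspace.} After all blocks are written, $W$ is in a known basis state. Flip, one at a time, the vertices of $W$ at which this state differs from $x$. This has length $O(K^8b)$.

The final state is $\ket x$, and the total length is
\[
O(K^8b)+\frac{8n}{kK^2}\,O(K^2)=O(n^{4/5}\log^5n)+O(n/\log n)=O(n/\log n).\qedhere
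\]
\end{proof}

\subsection{Bipartite}

When there are no odd cycles, the edges themselves say how to extend a partial maximum cut. The angles no longer have to carry it, and far fewer layers are enough.

\begin{theorem}\label{thm:bip}
If $G$ is bipartite, is $\ell$-separated, and has a connected dominating set of size $s$, then $p^*(G)=O(s^3\ell^5)$. In particular, fix a partition $V=V_1\cup V_2$ with $|V_1|,|V_2|\ge n/3$. All but an $O(1/n)$ fraction of the bipartite graphs with these parts satisfy $p^*(G)=O(\log^8n)$.
\end{theorem}

\begin{proof}
Order the dominating set as $r_1,\dots,r_s$ so that each vertex after the first has an earlier neighbor. The sets
\[
S_i=N(r_i)\setminus\big(\{r_1\}\cup N(r_1)\cup\dots\cup N(r_{i-1})\big)
\]
partition $V\setminus\{r_1\}$, and $r_i\in S_1\cup\dots\cup S_{i-1}$ for $i>1$. The $Z$-part of $D_{\delta r_j}(\pi/2)$ is $N(r_j)$, possibly together with $r_j$. By Lemma~\ref{lem:echo} and Theorem~\ref{thm:sep}, the sets $N(r_i)\setminus\{r_1\}$ and $N(r_i)\setminus N(r_j)$ therefore have cost $O(\ell^5)$. Lemma~\ref{lem:and} with $T=N(r_i)$ and $F=\delta r_i$ gives $c(S_i)=O(s^2\ell^5)$.

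Start from $\ket{\psi_{r_1}}$ and apply $R_{S_i}(\pi/4)D_{E(r_i,S_i)}(-\pi/4)$ for $i=1,\dots,s$. Step $i$ gives every vertex of $S_i$ the bit opposite to that of $r_i$. The result is the bipartition, and the length is $O(s^3\ell^5)$.

A random bipartite graph is $\lceil3\log n\rceil$-separated with probability $1-O(1/n)$, by Lemma~\ref{lem:random}. Let $q=\lceil2\log n\rceil$. Take a fixed $r_1\in V_1$, its first $q$ neighbors, and $q$ further fixed vertices of $V_1$. The neighbors exist with probability $1-e^{-\Omega(n)}$. A given vertex of $V_1$ is adjacent to none of them with probability at most $n^{-2}$. The same bound holds for a vertex of $V_2$ and the $q$ further vertices. So with probability $1-O(1/n)$, these $2q+1$ vertices form a connected dominating set.
\end{proof}

In \cite{source}, bipartite graphs start with a lower average $P(C_{max})$ at $p=1$ and mostly overtake the other graphs at greater depth. Theorem~\ref{thm:bip} is consistent with that trend. It also complements the logarithmic lower bounds on depth for certain bipartite graphs of bounded degree \cite{bravyi,whole}.

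\subsection{Eulerian and distance regular}

An Eulerian graph has $a_0=\emptyset$, and a distance regular graph has $a_0\in\{\emptyset,V\}$. In both cases all labels coincide, and our construction does not apply. These properties also do not guarantee an advantage when $n$ is large. An even cycle is bipartite, Eulerian, and distance regular, and it has one orbit. The standard light cone argument \cite{bravyi} gives the following bound for it.

\begin{proposition}\label{prop:cycle}
On a cycle of even length $n$, all angles at depth $p$ give $P(C_{max})\le2^{1-\lfloor n/(2p+1)\rfloor}$.
\end{proposition}

\begin{proof}
Choose $\lfloor n/(2p+1)\rfloor$ vertices at mutual distance at least $2p+1$. After conjugation by the circuit, their operators $Z_v$ are supported on disjoint balls of radius $p$. The initial state is a product state, so the measured bits are independent. Each is unbiased because the state is invariant under $X^V$. The unique maximum cut determines these bits up to a common flip.
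\end{proof}

At depth $\lfloor\kappa n/\log n\rfloor$, the even cycle therefore has $P(C_{max})\le n^{-\Omega(1)}$, while almost every graph has $P(C_{max})=1$.

\section{Conclusion}\label{conclusion}

Work on the exact depth of QAOA for MaxCut has given sharp answers for cycles and finiteness for typical graphs. We have shown that almost all graphs are solved exactly at depth $O(n/\log n)$, and that $\pall=\Theta(n/\log n)$ for almost all graphs. Of the two predictors identified in \cite{source}, the absence of odd cycles lowers our bound to $O(\log^8n)$ for random instances. Symmetry is neither necessary nor sufficient for success at sublinear depth.

The results have three limitations. The constants are large, so the bounds say nothing new about graphs of the size simulated in \cite{source}. Theorem~\ref{thm:main} does not make optimal angles easy to find, and the same graphs typically have barren plateaus at large depth \cite{mao}. Finally, Proposition~\ref{prop:lower} bounds $\pall$ and not $p^*$. If $p^*=o(n/\log n)$ held for almost all graphs, running each rounded circuit in its proof $n$ times would solve MaxCut on those graphs in quantum time $2^{o(n)}$. We know of no such algorithm, but we have no unconditional lower bound of this order on $p^*$.

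The conjecture of \cite{source} for distance regular graphs is not settled here. A natural next step is to find a replacement for degree parity that works on regular or Eulerian graphs. It would also be useful to know whether $p^*(G)$ is polynomially bounded for every graph.

\appendix

\section{Graph Theory Definitions}\label{definitions}

\begin{definition}[Neighborhood and cut]
$N(v)$ is the set of neighbors of $v$. For disjoint $S,S'\subseteq V$, the set $E(S,S')$ consists of the edges with one end in each, and $\delta S=E(S,V\setminus S)$. We omit braces around single vertices and edges. A set and its complement describe the same cut.
\end{definition}

\begin{definition}[Laplacian modulo two]
This is the linear map on $\F^V$ given by $(Lx)(v)=\sum_{u\in N(v)}(x(u)+x(v))$. Equivalently, $Lx=\partial\delta x=Ax+(a_0\cap x)$.
\end{definition}

\begin{definition}[Connected dominating set]
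This is a set of vertices that induces a connected subgraph and contains a neighbor of every vertex outside it.
\end{definition}

\begin{definition}[Orbit]
Two vertices are in the same orbit when some permutation of $V$ that preserves $E$ sends one to the other.
\end{definition}

\begin{definition}[Eulerian]
A connected graph is Eulerian when all of its degrees are even.
\end{definition}

\begin{definition}[Distance regular]
As in \cite{source}, we use this term when, for each $i$, every vertex has the same number of vertices at distance $i$. The more common definition is stronger, and our statements hold under either one.
\end{definition}

\section{Random Graph Details}\label{random}

The labels are functions of the graph, so they are not independent of each other or of the edges. We show that they behave as if they were on any set of at most $n/12$ vertices.

Fix a partition $V=V_1\cup V_2$ with $|V_1|,|V_2|\ge n/3$. In the \emph{general model} all pairs of vertices are allowed, and in the \emph{bipartite model} only pairs between $V_1$ and $V_2$ are allowed. Each allowed pair is an edge independently with probability $1/2$. Let $\ell=\lceil3\log n\rceil$.

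\begin{lemma}\label{lem:random}
In both models there is a random variable $\mathcal F$ that determines the labels and an event $\mathcal G$ of probability $1-e^{-\Omega(n)}$, with the following properties for every $Q\subseteq V$ with $|Q|\le n/12$.
\begin{enumerate}
\itemsep0em
\item[(a)] For any event concerning the labels on $Q$, the probability that it occurs together with $\mathcal G$ is at most its probability for independent uniform labels.
\item[(b)] In the general model, given any value of $\mathcal F$ for which $\mathcal G$ holds, the subgraph induced on $Q$ is uniformly random.
\end{enumerate}
In particular, $G$ is $\ell$-separated with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
Put $a_{-1}=V$, so that $a_0=Aa_{-1}$ and $a_{j+1}=Aa_j+(a_0\cap a_j)$ for $j\ge0$. Let $U_j$ be spanned by the vectors $a_i\cap V_1$ and $a_i\cap V_2$ for $-1\le i\le j$, with $U_{-2}=0$. Let $\mathcal F_j$ record $a_{-1},\dots,a_j$ and the restriction of $A$ to $U_{j-1}$. Let $\mathcal N_j$ be the space of allowed adjacency matrices that vanish on $U_{j-1}$.

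By the recursion, adding an element of $\mathcal N_j$ to $A$ does not change $\mathcal F_j$. Conversely, two matrices with the same $\mathcal F_j$ differ by such an element. So given $\mathcal F_j$, the matrix $A$ is uniform on a coset of $\mathcal N_j$.

Call stage $j$ \emph{good} if, for $h=1,2$, every nonempty sum of the $j+2$ vectors $a_{-1}\cap V_h,\dots,a_j\cap V_h$ has weight greater than $n/12$. Stage $-1$ is good, and all stages before a good stage are good.

Condition on $\mathcal F_j$ with stage $j$ good. The listed vectors are then linearly independent, so there is $y\subseteq V_2$ orthogonal to $U_{j-1}$ with $y\cdot a_j=1$. For any $e\in U_j^\perp$ supported in $V_1$, the matrix $ey^{\mathsf T}+ye^{\mathsf T}$ lies in $\mathcal N_j$ and sends $a_j$ to $e$. The same holds with the sides exchanged. The space $U_j^\perp$ is spanned by vectors supported on one side, so the conditional law of $a_{j+1}$ is invariant under translation by $U_j^\perp$.

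It follows that $a_{j+1}\cap V_h$ takes each value with probability at most $2^{j+2-|V_h|}$. By Hoeffding's inequality, at most a fraction $e^{-|V_h|/8}\le e^{-n/24}$ of the subsets of $V_h$ have size at most $n/12\le|V_h|/4$. There are $2^{j+2}$ new sums on each side. So stage $j+1$ fails to be good with conditional probability at most $2\cdot4^{j+2}e^{-n/24}$. Let $\mathcal F=\mathcal F_{\ell-1}$, and let $\mathcal G$ be the event that stage $\ell-1$ is good. Then $\Pr(\mathcal G)=1-e^{-\Omega(n)}$.

At a good stage, no nonzero vector of $U_j$ is supported in $Q$. By duality, restriction to $Q$ maps $U_j^\perp$ onto $\F^Q$. Hence $a_{j+1}\cap Q$ is conditionally uniform. Multiplying over the stages, any given labels on $Q$ occur together with $\mathcal G$ with probability at most $2^{-\ell|Q|}$. This proves (a). Taking $|Q|=2$ shows that two labels coincide with probability at most $\binom n2 2^{-\ell}+e^{-\Omega(n)}=O(1/n)$.

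For (b), let $u\ne v$ lie in $Q$. Choose $e,y\in U_{\ell-1}^\perp$ with $e\cap Q=\{u\}$ and $y\cap Q=\{v\}$. The matrix $ey^{\mathsf T}+ye^{\mathsf T}$ is symmetric with zero diagonal and lies in $\mathcal N_{\ell-1}$. Adding it to $A$ changes the pair $uv$ and no other pair in $Q$. The conditional law of the induced subgraph is invariant under all these changes, so it is uniform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layout}]
Separation was proved above. Let $\hat W,\hat W_i,\hat H,\hat T$ be the cells from which $W,W_i,H$ and a block $T$ are formed, and let $\hat H_g=\{v\in\hat H:g(v)=g\}$. For independent uniform labels, the expected sizes of $\hat W,\hat W_i,\hat H,\hat H_g$ are $n2^{-\lambda}\in[1,2)$ times $K^8,K^6,K^5,K^3$, respectively. The expected size of $\hat T$ lies in $(kK^2/8,kK^2/4]$.

Divide $V$ into thirteen fixed parts of nearly equal size. Apply Lemma~\ref{lem:random}(a) and the Chernoff bound to each part and each of these $O(n)$ cells. With probability $1-e^{-\Omega(K^2)}$, the event $\mathcal G$ holds and all the cell sizes are within a factor of two of the values above. In particular $|\hat T|\le kK^2/2$.

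Condition on such a value of $\mathcal F$. The cells are now fixed. For each block, Lemma~\ref{lem:random}(b) shows that the subgraph induced on $\{r\}\cup\hat W\cup\hat T$ is uniform. Reveal the edges from $r$ to $\hat W$. By the Chernoff bound, with probability $1-e^{-\Omega(K^3)}$ we have $|W_i|=\Theta(K^6)$ for all $i$, $|H|=\Theta(K^5)$, and $|H\cap\hat H_g|\ge m$ for all $g$. This gives (G1). It also determines $M$ and the blocks, while the pairs of that induced subgraph not involving $r$ remain independent and uniform.

A uniform $s\times s'$ matrix over $\F$ has rank less than $s$ with probability at most $2^{s-s'}$, by a union bound over the nonzero combinations of its rows. So (G2) fails for a given $i$ with probability $2^{-\Omega(K^6)}$. Since $|\Mo|=kK^2$, (G3) fails for a given block with probability at most $2^{-kK^2/2}$.

For (G4), fix $i\ne j$. The vectors $\xi_w=A[M_i,w]$ and $\eta_w=A[M_j,w]$, for $w\in H\setminus M$, are independent and uniform in $\F^{K^2}$, and
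\[
A[M_i,J]\,A[J,M_j]=\sum_{w\in J}\xi_w\eta_w^{\mathsf T}.
\]
It is enough that the matrices $\xi_w\eta_w^{\mathsf T}$ span all $K^2\times K^2$ matrices. If they do not, some nonzero matrix $Y$ has $\xi_w^{\mathsf T}Y\eta_w=0$ for every $w$. For fixed $Y\ne0$, we have $Y\eta_w\ne0$ with probability at least $1/2$, so each equation holds with probability at most $3/4$. Since $|H\setminus M|=\Omega(K^5)$, the failure probability is at most $2^{K^4}(3/4)^{\Omega(K^5)}$.

A union bound over the $O(n)$ sets $W_i$, blocks, and pairs of columns completes the proof.
\end{proof}

\end{document}
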